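# Invertibility of sample covariance matrices for arbitrary distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many samples from an arbitrary distribution in $\mathbb R^n$ are needed to make the sample covariance matrix invertible. The answer is the sum of two geometric parameters. One counts dimensions, and the other measures the largest coupon collector formed by one-dimensional marginals. In particular, a coupon collector is the only possible cause of logarithmic oversampling. A constant multiple of this sample size already suffices to approximate the probability of leaving every subspace, and to make the smallest eigenvalue nearly optimal after a linear change of variables and normalization. No moment, density or small-ball assumptions are made. The characterization holds for every matroid, and so locates the erasure threshold of every linear code with constants independent of the field.

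## 1. Introduction

### 1.1. The invertibility problem

Consider a random vector $X$ in $\mathbb R^n$, independent copies $X_1,X_2,\dots$ of it, and the sample covariance matrix
$$\Sigma_N=\frac1N\sum_{i=1}^N X_iX_i^T .$$
Least squares and whitening both begin by inverting this matrix. Let $\tau$ be the first $N$ for which this is possible, that is, for which $X_1,\dots,X_N$ span $\mathbb R^n$. Our goal is to *determine $T=\mathbb E\tau$ from the geometry of the distribution*. This mean also describes the typical behavior of $\tau$:
$$\mathbb P\{\tau>2T\}\le \tfrac12,\qquad \mathbb P\{\tau\le N\}\le N/T. \tag{1.1}$$
The second bound follows by cutting the sequence into blocks of length $N$ and waiting for a spanning block.

If every hyperplane has probability zero, then $\tau=n$; see [7]. More generally, $T\le n/p_*$, where
$$p_*=\inf_{v\ne0}\mathbb P\{\langle X,v\rangle\neq0\}.$$
The $2+\eta$ moment assumption of Srivastava and Vershynin [20] and the small-ball assumption of Koltchinskii and Mendelson [15] both keep $p_*$ away from zero. These assumptions also yield lower bounds on the smallest eigenvalue from $O(n)$ samples; see Tikhomirov [21] for both spectral edges.

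Without some regularity, $O(n)$ samples are not enough. The uniform distribution on a basis needs about $n\log n$ samples merely to make $\Sigma_N$ invertible [20, Section 1.8]. Srivastava and Vershynin ask for a description of the distributions that need no logarithmic oversampling. Their question concerns approximation in the operator norm. Here we answer its counterpart for invertibility.

For a subspace $F$, write $w(F)=\mathbb P\{X\notin F\}$, and define the *dimension parameter*
$$D=\sup_{F\ne\mathbb R^n}\frac{\operatorname{codim}F}{w(F)} .$$
We always have $D\ge n$ and $D\ge1/p_*$. If $X$ is isotropic and $\|X\|_2^2\le Kn$, then $D\le Kn$. The classical estimate, familiar from Karger's work on matroid sampling [11], is
$$D\le T\le D(1+\log n). \tag{1.2}$$
Indeed, a spanning sample has at least $\operatorname{codim}F$ points outside $F$, so Wald's identity gives the lower bound. While the span has codimension $d$, the mean wait for it to grow is at most $D/d$, which gives the upper bound. We assume throughout that $D<\infty$, since otherwise $T=\infty$.

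Either side of (1.2) can be sharp. The problem is to find what decides the logarithmic factor.

### 1.2. Sampling from arbitrary distributions

Fix $\theta\in(0,1/2]$. We say that vectors $v_1,\dots,v_M$ form a *coupon system at level $p$* if the events $E_j=\{\langle X,v_j\rangle\ne0\}$ satisfy
$$p<\mathbb P(E_j)\le2p,\qquad \mathbb P(E_j\cap E_k)\le\theta p\quad(j\ne k). \tag{1.3}$$
Thus the coupons $E_j$ have comparable probabilities and are nearly disjoint. Collecting $M$ disjoint coupons of probability $p$ takes about $(\log M)/p$ trials. Accordingly, we define the *coupon parameter*
$$H_\theta=\sup\frac{\log M}{p},\qquad H=H_{1/2},$$
where the supremum is over all levels and all coupon systems.

**Theorem 1.1.** *For every random vector $X$ in $\mathbb R^n$,*
$$\frac{D+H}{268}\le T\le 520\,(D+H).$$
*More precisely, for every $\theta\in(0,1/2]$,*
$$\max\Big(D,\frac{H_\theta}{267}\Big)\le T\le \frac{130D}{\theta^2}+\frac{64H_\theta}{\theta}. \tag{1.4}$$
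*Moreover, for $N\ge1024(D+H)$,*
$$\mathbb P\{\Sigma_N\text{ is singular}\}\le4\exp(-Np_*/256). \tag{1.5}$$

So *$O(n)$ samples suffice for invertibility if and only if $D=O(n)$ and every coupon system at level $p$ has at most $e^{O(np)}$ members*. Whenever $T$ is much larger than $D$, a coupon system accounts for it. By (1.4), its coupons can then be taken as nearly disjoint as we please.

**Remark (Confidence).** Let $p_*\le1/2$ and $\delta\le1/2$. The least $N$ for which $\Sigma_N$ is singular with probability at most $\delta$ has the order
$$D+H+\frac{\log(1/\delta)}{p_*}.$$
This follows from Theorem 1.1, (1.1) and the obvious lower bound $(1-p_*)^N$ on the singularity probability. El Hanchi, Maddison and Erdogdu [9] show that the minimax quantile risk of linear regression with Gaussian noise is finite exactly when this probability is below $\delta$. They estimate the probability in terms of $p_*$ and $n$. Our formula gives the order of this critical sample size for each design.

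### 1.3. Uniform approximation of marginals

Spanning requires only that every proper subspace miss one sample point. It turns out that, after a constant factor more samples, every subspace misses the correct proportion of them. Write $w_N(F)=\frac1N\#\{i\le N:X_i\notin F\}$. The letters $C,c$, with or without indices, denote positive absolute constants.

**Theorem 1.2 (Uniform approximation).** *Let $\varepsilon\in(0,1)$ and $N\ge C\varepsilon^{-2}T$. With probability at least $1-\exp(-c\varepsilon^2Np_*)$,*
$$|w_N(F)-w(F)|\le\varepsilon\,w(F)\quad\text{for all subspaces }F.$$

Since $Tp_*\ge1$, the probability exceeds $0.999$ when $C$ is large. For fixed $\varepsilon$, the sample size is optimal up to a constant *for each distribution*, because the conclusion forces the sample to span.

Approximations of this kind are obtained in [14, 18] by choosing suitable sampling weights and oversampling by logarithmic factors. Here the distribution is given. An analogous phenomenon for random walks is the equivalence of cover and blanket times [4].

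**Corollary 1.3 (Corrupted responses).** *Let $0\le\eta<1/2$ and $N\ge C(1-2\eta)^{-2}T$. Mark each index $i\le N$ with probability $\eta$, independently of everything else. With probability at least $0.99$, the following holds. If $Y_i=\langle X_i,\beta\rangle$ for all unmarked $i$, and the other $Y_i$ are arbitrary, then $\beta$ is the unique vector $b$ that satisfies the largest number of the equations $Y_i=\langle X_i,b\rangle$.*

### 1.4. Smallest eigenvalue

The parameters $D$ and $H$ do not change under invertible linear maps, or when the sample points are rescaled individually. The natural measure of conditioning with the same invariances is
$$\Lambda_N=\sup_{L\text{ invertible}}\lambda_{\min}\Big(\frac nN\sum_{i=1}^N u_iu_i^T\Big),\qquad u_i=\frac{LX_i}{\|LX_i\|_2},$$
where $u_i=0$ if $X_i=0$. This normalization is the one studied by Barthe [2] and Forster [10].

**Theorem 1.4 (Smallest eigenvalue).** *Let $\varepsilon\in(0,1)$ and $N\ge C\varepsilon^{-2}T$. With probability at least $1-\exp(-c\varepsilon^2Np_*)$,*
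$$(1-\varepsilon)\frac nD\le\Lambda_N\le(1+\varepsilon)\frac nD,$$
*and the sample contains at least $(1-\varepsilon)N/D$ disjoint bases.*

On the other hand, $\Lambda_N=0$ with probability at least $1-N/T$ by (1.1). Thus $\Lambda_N$ passes from zero to nearly its limiting value while $N$ changes by a constant factor. If $X$ is isotropic with $\|X\|_2^2=n$, the lower bound is $1-\varepsilon$. This is a version of [20, Theorem 1.5] for the normalized sample, with no regularity assumption. The statement about bases replaces the logarithmic oversampling in Karger's theorem [11] by the factor $T/D$, whose order cannot be improved for any distribution.

### 1.5. Matroids, codes and intermediate ranks

Theorems 1.1 and 1.2 hold, with the same constants, for a random element of any matroid. Subspaces are replaced by flats, and the coupons by the events $\{X\notin F_j\}$. We prove them in this form.

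Truncating the matroid of $\mathbb R^n$ to rank $r$ gives the order of the time at which $\Sigma_N$ reaches rank $r$. One uses only subspaces of dimension less than $r$, with $r-\dim F$ in place of the codimension.

For a matroid with $m$ elements, take $X$ uniform. The density $q_c$ at which a random subset spans with probability $1/2$ then satisfies
$$\log\frac1{1-q_c}\asymp\frac{D+H}{m}$$
(see Section 2). For a linear code, $1-q_c$ is the block erasure threshold. The general theorem of Park and Pham [17] locates $q_c$ only up to a logarithmic factor.

The closest earlier results concern small fields. Samorodnitsky's inequality [19] bounds the weight enumerator of a binary code by the expected rank deficiency of a random sample. This provides a converse to the union bound over directions $v$; see [1] for larger alphabets. Easo, Severo and Tassion [6] prove a related converse to the Peierls argument in percolation.

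That union bound is unavailable over $\mathbb R$, and it is not sharp uniformly over finite fields. If $X$ is zero with probability $1/2$ and otherwise uniform on $\mathbb F_q^n$, it gives the order $n\log q$, whereas $T\asymp n$.

### 1.6. Small samples

For $N\le n$, one asks instead whether the Gram matrix is invertible. Let $\sigma$ be the first $N$ for which $X_1,\dots,X_N$ are linearly dependent. Let $\gamma_k$ be the probability that $X_1,\dots,X_k$ form a *circuit*, that is, a minimal dependent family. For this generalized birthday problem, the plain first moment is already sharp.

**Proposition 1.5 (First dependence).** *Let $t_*>0$ solve $\sum_{k=1}^{n+1}\gamma_kt_*^k/k!=1$. Then $t_*/2\le\mathbb E\sigma\le8t_*$.*

This also holds in every matroid. For regular matroids, circuits are counted through random deletion in [3].

### 1.7. Optimality of the description

Both parameters in Theorem 1.1 are needed. A distribution with a density has $D=n$ and $H=0$. The uniform distribution on a basis has $D=n$ and $H\asymp n\log n$.

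The coupon parameter cannot be replaced by a function of $n$, $D$ and the order of $p_*$. Let $n=k^2$. First, choose one of $k$ disjoint coordinate blocks of size $k$ at random, and let $X$ be Gaussian in that block. Then $D=n$ and $p_*=1/k$. Chernoff's bound gives $T\asymp n$, since each block needs only $k$ points.

Next, let $X$ be uniform on $m=n+k-1$ vectors, any $n$ of which are independent. Again $D=n$ and $p_*=k/m\asymp1/k$, but now
$$T=m\sum_{i=k}^m\frac1i\asymp n\log n .$$
Every coupon system in this example has level at least $k/(2m)$. The systems that account for $T$ therefore have at least $\exp(c\sqrt n\log n)$ members, so the supremum defining $H$ cannot be restricted to systems of polynomial size.

**Remark (What is not proved).** We do not characterize the operator norm error of $\Sigma_N$, or the size of $\lambda_{\min}(\Sigma_N)$ in the original coordinates. The parameters $D$ and $H$ cannot do this. Adding very small Gaussian noise to the uniform distribution on a basis makes $H=0$ and barely changes the spectrum.

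### 1.8. The argument: counting and enlarging holes

The lower bound is not a second moment computation. Nearly disjoint events may share a core of probability $\theta p$, and a single point in the core collects them all. We instead follow the principle behind the Karger–Stein count of small cuts [12]: if a random experiment outputs each object with probability at least $\rho$, then there are at most $1/\rho$ objects.

Our experiment takes the span of a sample of size $O(T)$. Over $\mathbb R$, it may have no chance of producing a given subspace $F$. However, with probability $e^{-O(Tw(F))}$ it produces a subspace of $F$ that carries almost all the mass of $F$. This is enough to distinguish coupons.

For the upper bound, a union bound shows that each coupon in a maximal system is collected many times. This does not yet exclude a hyperplane containing the sample, since the points that collect a nearby coupon may all lie in that hyperplane. We use these points to our advantage. Most of them increase the rank, so deleting them leaves a sample whose span has large codimension. By the definition of $D$, this span misses a set of much larger probability than the original hyperplane did. Repeating the deletion would produce missed sets of probability greater than one.

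### 1.9. Organization of the paper

Section 2 sets up the rank process. The lower and upper bounds of Theorem 1.1 are proved in Sections 3 and 4. Section 5 proves Theorem 1.2 and Corollary 1.3, and Section 6 proves Theorem 1.4. Proposition 1.5 is proved in the Appendix.

## 2. The rank process

Let $E$ be the ground set of a matroid of finite rank $n\ge1$, and let $\mu$ be the law of $X$ on $E$. We assume that $E$ is a standard Borel space and that the rank of a tuple is a Borel function of the tuple. This covers $\mathbb R^n$, its truncations and all finite matroids.

We write $\operatorname{span}$ for closure and put $\operatorname{codim}F=n-\operatorname{rank}F$ and $w(F)=\mu(F^c)$. Repeated sample points are treated as parallel copies. Every flat is the span of at most $n$ points, so the suprema over flats used below are universally measurable.

A coupon system now consists of proper flats $F_j$ whose complements satisfy (1.3), and $p_*$ is the infimum of $w(F)$ over proper flats. In $\mathbb R^n$, these definitions agree with the earlier ones. Indeed, let $v$ be a standard Gaussian vector in $F^\perp$. By Fubini's theorem, for almost every $v$ the events $\{X\notin F\}$ and $\{\langle X,v\rangle\ne0\}$ differ by a null set.

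Let the sample points arrive at the times of an independent Poisson process of rate one, and let $S_t$ be the family that has arrived by time $t$. The arrivals in disjoint subsets of $E$ are independent.

The first time at which $S_t$ spans has mean $T$. As in (1.1), its median lies between $T/2$ and $2T$. If $\mu$ is uniform on $m$ elements, then $S_t$ contains each of them independently with probability $1-e^{-t/m}$. This explains the formula for $q_c$ in Section 1.5.

We need one elementary estimate. Its first part is a form of the sampling lemma used in [11, 13].

**Lemma 2.1 (Growth of the rank).** *Fix a flat $F_0$ and a Borel set $A$. Put*
$$F_t=\operatorname{span}\big(F_0\cup(S_t\cap A)\big),\qquad J_t=\operatorname{rank}F_t-\operatorname{rank}F_0,\qquad g_t=\mu(A\setminus F_t).$$
*Then:*

(i) $t\,\mathbb Eg_t\le\operatorname{codim}F_0$;

(ii) $\mathbb P\{g_t\ge g,\ J_t\le gt/2\}\le e^{-gt/8}$ *for every $g>0$.*

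*Proof.* The process $J_t$ increases by one exactly when a point arrives in $A\setminus F_{t-}$. This happens at rate $g_{t-}$, and $g_t$ is nonincreasing. Hence
$$t\,\mathbb Eg_t\le\mathbb E\int_0^tg_s\,ds=\mathbb EJ_t\le\operatorname{codim}F_0,$$
which is (i). The process $2^{-J_t}\exp\big(\frac12\int_0^tg_s\,ds\big)$ is a martingale with mean one. On the event in (ii), it is at least $\exp\big((1-\log2)gt/2\big)\ge e^{gt/8}$. Markov's inequality gives (ii). $\square$

## 3. The lower bound

The following result says that a sample has a reasonable chance of almost reconstructing any prescribed flat.

**Theorem 3.1 (Reconstruction of a flat).** *Let $G=\operatorname{span}S_{132T}$. For every proper flat $F$ and every $y\ge w(F)$,*
$$\mathbb P\big\{G\subset F,\ \ \mu(F\setminus G)\le y/4,\ \ \operatorname{codim}G\le16Ty\big\}\ge\tfrac14e^{-132Ty}. \tag{3.1}$$

We first use this to count coupons.

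*Proof of the lower bounds in Theorem 1.1.* By (1.2), we have $D\le T$. Let $F_1,\dots,F_M$ be a coupon system at level $p$. Let $\mathcal E_j$ be the event in (3.1) for $F=F_j$ and $y=2p$.

These events are disjoint. If $\mathcal E_j$ and $\mathcal E_k$ both held with $j\ne k$, then $G\subset F_k$, and so
$$\frac p2\ge\mu(F_j\setminus G)\ge\mu(F_j\setminus F_k)=w(F_k)-\mu(F_j^c\cap F_k^c)>(1-\theta)p\ge\frac p2 .$$
This is impossible. Therefore $M\le4e^{264Tp}$. Since $1\le Dw(F_1)\le2Tp$, we obtain $\log M\le267Tp$. Thus $H_\theta\le267T$, and in particular $D+H\le268T$. $\square$

*Proof of Theorem 3.1.* Consider first only the points that land in $F$, and put $G_t=\operatorname{span}(S_t\cap F)$.

By Markov's inequality, each of the following has probability at least $3/4$: the family $S_{4T}$ spans, and it has at most $16Ty$ points outside $F$. Removing one point lowers the rank by at most one. Hence
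$$\mathbb P\{\operatorname{codim}G_{4T}\le16Ty\}\ge\tfrac12 .$$

Condition on a realization of $G_{4T}$ satisfying this bound. Apply Lemma 2.1(i) with $F_0=G_{4T}$ and $A=F$ to the next $128T$ units of time. The conditional mean of $\mu(F\setminus G_{132T})$ is at most $y/8$. Consequently, with probability at least $1/4$,
$$\mu(F\setminus G_{132T})\le y/4\quad\text{and}\quad\operatorname{codim}G_{132T}\le16Ty. \tag{3.2}$$

The event (3.2) depends only on the arrivals in $F$. It is therefore independent of the event that no point arrives outside $F$ by time $132T$, which has probability at least $e^{-132Ty}$. When both occur, $G=G_{132T}\subset F$. $\square$

## 4. The upper bound

**Theorem 4.1 (Spanning in Poisson time).** *Let $\theta\in(0,1/2]$ and*
$$t\ge t_1:=\frac{128D}{\theta^2}+\frac{64H_\theta}{\theta}.$$
*Then $\mathbb P\{S_t\text{ does not span}\}\le2\exp(-\theta p_*t/64)$.*

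*Proof of the upper bounds in Theorem 1.1.* Since $Dp_*\ge1$, we have $\theta p_*t_1/64\ge4$. Integrating the tail gives
$$T\le t_1+\frac{128e^{-4}}{\theta p_*}\le t_1+\frac{2D}{\theta^2}.$$
This proves (1.4), and $\theta=1/2$ gives $T\le520(D+H)$.

The number of arrivals by time $N/2$ is independent of $\tau$, and it is at most $N$ with probability at least $1/2$. Hence
$$\mathbb P\{\tau>N\}\le2\,\mathbb P\{S_{N/2}\text{ does not span}\}.$$
Theorem 4.1 with $\theta=1/2$ now gives (1.5). $\square$

It remains to prove Theorem 4.1. Fix $t\ge t_1$ and write $S=S_t$.

### 4.1. The sets to be deleted

The *scale* of a proper flat $F$ is the number $p\in\{\frac12,\frac14,\dots\}$ for which $p<w(F)\le2p$. Let $\mathcal P$ be the set of scales that occur. It is finite, because
$$2p\ge p_*\ge1/D\qquad(p\in\mathcal P). \tag{4.1}$$

For each $p\in\mathcal P$, fix a largest coupon system at level $p$. Let $\mathcal N_p$ consist of the complements of its flats. Then $|\mathcal N_p|\le e^{H_\theta p}$, which is finite by Section 3. Maximality gives the following property:
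$$\text{for every proper flat $F$ of scale $p$, some $A\in\mathcal N_p$ has }\mu(A\setminus F)>\theta p. \tag{4.2}$$

For $r>0$, let $\mathcal B_r$ consist of all unions
$$B=\bigcup_{p\in\mathcal P,\ p\le r}A_p,\qquad A_p\in\mathcal N_p\cup\{\varnothing\}.$$
These families are deterministic, increase with $r$, and contain the empty set. The scales not exceeding $r$ sum to at most $2r$. Hence $\mu(B)\le4r$ for every $B\in\mathcal B_r$. By (4.1), the number of ways to choose the sets $A_p$ is at most
$$\prod_{p\in\mathcal P,\ p\le r}\big(1+e^{H_\theta p}\big)\le\exp\big(2(H_\theta+2D)r\big). \tag{4.3}$$

We consider triples $(p,A,B)$ with
$$p\in\mathcal P,\qquad A\in\mathcal N_p,\qquad B\in\mathcal B_{\theta p/8}.$$
In such a triple, $\mu(B)\le\theta p/2$ and $A\cup B\in\mathcal B_p$. Call the triple *stalled* if both of the following hold:
$$\mu\big((A\setminus B)\setminus\operatorname{span}(S\setminus B)\big)\ge\frac{\theta p}2, \tag{4.4}$$
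$$\operatorname{codim}\operatorname{span}\big(S\setminus(A\cup B)\big)\le\frac{\theta pt}4. \tag{4.5}$$
In words, much of $A$ remains unspanned, and yet the points in $A$ have contributed little rank.

**Lemma 4.2 (Stalled triples are unlikely).** *The probability that some triple is stalled is at most $2\exp(-\theta p_*t/64)$.*

*Proof.* Fix a triple. Condition on the arrivals outside $A\cup B$, and let $F_0=\operatorname{span}(S\setminus(A\cup B))$. Apply Lemma 2.1 to the independent arrivals in $A\setminus B$, with $g=\theta p/2$.

In that lemma, $F_t=\operatorname{span}(S\setminus B)$. Condition (4.4) says that $g_t\ge g$, and (4.5) implies that $J_t\le gt/2$. The triple is therefore stalled with probability at most $e^{-\theta pt/16}$.

For a given $p$, the number of triples is at most the right side of (4.3) with $r=p$. Since $t\ge t_1$, this is at most $e^{\theta pt/32}$. Put $a=\theta p_*t/64\ge4$. By (4.1), the total probability is at most
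$$\sum_{p\in\mathcal P}e^{-\theta pt/32}\le\sum_{j\ge0}e^{-2^ja}\le2e^{-a}.\qquad\square$$

### 4.2. Enlarging a hole

The rest of the argument is deterministic. Together with Lemma 4.2, the next lemma proves Theorem 4.1.

**Lemma 4.3 (Enlargement).** *If no triple is stalled, then $S$ spans.*

*Proof.* Call a pair $(p,B)$ a *hole* if $p\in\mathcal P$, $B\in\mathcal B_{\theta p/8}$, and $\operatorname{span}(S\setminus B)$ is a proper flat of scale $p$. If $S$ does not span, there is a hole with $B=\varnothing$. Choose a hole $(p,B)$ with the largest possible $p$, and put $F=\operatorname{span}(S\setminus B)$.

By (4.2), some $A\in\mathcal N_p$ has $\mu(A\setminus F)>\theta p$. Since $\mu(B)\le\theta p/2$, the triple $(p,A,B)$ satisfies (4.4). It is not stalled, so (4.5) fails.

The flat $F'=\operatorname{span}(S\setminus(A\cup B))$ is therefore proper, and the definition of $D$ gives
$$w(F')\ge\frac{\operatorname{codim}F'}{D}>\frac{\theta pt}{4D}\ge\frac{32p}{\theta}.$$
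Its scale $p'$ satisfies $p'>16p/\theta$. It follows that
$$A\cup B\in\mathcal B_p\subset\mathcal B_{\theta p'/8}.$$
Thus $(p',A\cup B)$ is a hole with $p'>p$, a contradiction. $\square$

## 5. Uniform approximation

Theorem 3.1 places below each flat a random flat of small codimension. Above a fixed flat of small codimension, uniform approximation is standard. For $y>0$, call a proper flat $G$ *$y$-small* if
$$\operatorname{codim}G\le16Ty\quad\text{and}\quad w(G)\le2y.$$
Put $\Delta(G)=\sup_{F\supset G}|w_N(F)-w(F)|$, where $F$ runs over flats.

**Lemma 5.1 (Approximation above a fixed flat).** *If $G$ is $y$-small and $N\ge C_1\varepsilon^{-2}T$, then*
$$\mathbb P\{\Delta(G)>\varepsilon y/2\}\le3\exp(-\varepsilon^2Ny/96).$$

*Proof of Theorem 1.2.* Fix $y\in\{1,\frac12,\frac14,\dots\}$ with $y\ge p_*$. Let $\mathcal E_y$ be the event that the conclusion fails for some flat $F$ with $y/2<w(F)\le y$. Let $G$ be the random flat in Theorem 3.1, built from an independent sample.

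Fix a sample in $\mathcal E_y$ and a flat $F$ witnessing the failure. On the event (3.1), we have $G\subset F$ and
$$w(G)=w(F)+\mu(F\setminus G)\le5y/4.$$
Hence $G$ is $y$-small and $\Delta(G)>\varepsilon y/2$. Fubini's theorem and Lemma 5.1 give
$$\tfrac14e^{-132Ty}\,\mathbb P(\mathcal E_y)\le\mathbb P\{G\text{ is $y$-small and }\Delta(G)>\varepsilon y/2\}\le3e^{-\varepsilon^2Ny/96}.$$

For $C$ large, this implies $\mathbb P(\mathcal E_y)\le12e^{-\varepsilon^2Ny/192}$. Sum over the dyadic values $y\ge p_*$. Since $\varepsilon^2Np_*\ge C$, the sum is at most $\exp(-c\varepsilon^2Np_*)$. $\square$

We use the following form of the Vapnik–Chervonenkis inequality [22, Theorem 8.3.23]. If a class $\mathcal K$ of sets has VC dimension at most $d$, and $Z_1,\dots,Z_m$ are independent with law $\nu$, then
$$\mathbb E\sup_{K\in\mathcal K}\Big|\sum_{j=1}^m\mathbf 1_K(Z_j)-m\nu(K)\Big|\le C_0\sqrt{dm}. \tag{5.1}$$
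Our classes have a jointly Borel parametrization by tuples, which meets the usual measurability requirement [5].

*Proof of Lemma 5.1.* The class $\mathcal K=\{F^c:F\supset G\}$ has VC dimension at most $\operatorname{codim}G$. Indeed, in a shattered set each point is omitted by a flat containing $G$ and all the other points. Adding the points to $G$ one at a time therefore raises the rank at every step.

Let $m$ be the number of sample points outside $G$. It is binomial with mean $Nw(G)\le2Ny$. By Bernstein's inequality,
$$|m-Nw(G)|\le\varepsilon Ny/4 \tag{5.2}$$
except with probability at most $2e^{-\varepsilon^2Ny/96}$.

Condition on a value of $m$ satisfying (5.2), so that $m\le3Ny$. The points outside $G$ are independent with law $\nu=\mu(\,\cdot\mid G^c)$. Let $W$ be the supremum in (5.1) for these points. For $F\supset G$, we have $w(F)=w(G)\nu(F^c)$, and hence
$$N\Delta(G)\le W+|m-Nw(G)|.$$

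By (5.1),
$$\mathbb EW\le C_0\sqrt{48TN}\,y\le\varepsilon Ny/8$$
when $C_1$ is large. Changing one point changes $W$ by at most one. The bounded differences inequality gives
$$\mathbb P\{W>\varepsilon Ny/4\}\le\exp\Big(-\frac{2(\varepsilon Ny/8)^2}{3Ny}\Big)=e^{-\varepsilon^2Ny/96}.$$
Together with (5.2), this proves the lemma. $\square$

*Proof of Corollary 1.3.* Marking more indices only helps the adversary, so we may assume that $\eta\ge1/4$. Put $\gamma=1-2\eta$.

By Chebyshev's inequality, with probability at least $0.999$ the number $m$ of marked indices satisfies $|m-\eta N|\le\gamma N/8$. Then $m\ge3N/16$ and $N-2m\ge3\gamma N/4$. Condition on the marks, and apply Theorem 1.2 with $\varepsilon=\gamma/2$ to the marked and unmarked samples separately.

When both conclusions hold, take any $v\neq0$. Among the indices with $\langle X_i,v\rangle\ne0$, the unmarked ones outnumber the marked ones by at least
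$$\big((1-\varepsilon)(N-m)-(1+\varepsilon)m\big)\,w(v^\perp)\ge\frac{\gamma N}{4}\,w(v^\perp)>0 .$$
Passing from $\beta$ to $\beta+v$ loses the equations at all these unmarked indices, and can gain only those at the marked ones. $\square$

## 6. The smallest eigenvalue

We combine Theorem 1.2 with two classical facts. The first is Edmonds's base packing theorem [8]: a finite matroid has $m$ disjoint bases if and only if every flat $F$ omits at least $m\operatorname{codim}F$ elements. The second is a consequence of Barthe's theorem [2]; we include the short proof.

**Lemma 6.1 (Normalizing disjoint bases).** *Suppose that $(x_i)_{i\in I}$ is a disjoint union of $m\ge2$ bases of $\mathbb R^n$. Then there is an invertible matrix $L$ such that the vectors $u_i=Lx_i/\|Lx_i\|_2$ satisfy*
$$\lambda_{\min}\Big(\sum_{i\in I}u_iu_i^T\Big)\ge m-1.$$

*Proof.* For $s\in\mathbb R^I$, put
$$Q(s)=\sum_ie^{s_i}x_ix_i^T,\qquad f(s)=\log\det Q(s)-\frac1m\sum_is_i .$$
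For each of the bases $I_j$, we have $\det Q(s)\ge a_j\exp\big(\sum_{i\in I_j}s_i\big)$, where $a_j>0$ is its squared determinant. Averaging the logarithms over $j$ shows that $f$ is bounded below.

A smooth function that is bounded below has points of arbitrarily small gradient. With $L=Q(s)^{-1/2}$,
$$\partial_if(s)=c_i-\frac1m,\qquad c_i=e^{s_i}\|Lx_i\|_2^2 .$$
We may therefore choose $s$ so that $c_i\le1/(m-1)$ for every $i$. The identity $\sum_ic_iu_iu_i^T=LQ(s)L=I_n$ proves the claim. $\square$

*Proof of Theorem 1.4.* Apply Theorem 1.2 with $\varepsilon/2$. On the resulting event, every subspace $F$ omits at least
$$(1-\varepsilon/2)Nw(F)\ge(1-\varepsilon/2)\frac ND\operatorname{codim}F$$
sample points. In particular, the sample spans. By Edmonds's theorem, it contains $m=\lfloor(1-\varepsilon/2)N/D\rfloor$ disjoint bases.

Since $N/D\ge C\varepsilon^{-2}$, we have $m\ge2$ and $m-1\ge(1-\varepsilon)N/D$. Lemma 6.1 gives $\Lambda_N\ge(1-\varepsilon)n/D$.

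Conversely, fix an invertible $L$ and a proper subspace $F$. Let $P$ be the orthogonal projection onto $(LF)^\perp$. Since $Pu_i=0$ whenever $X_i\in F$,
$$\operatorname{codim}F\cdot\lambda_{\min}\Big(\frac nN\sum_iu_iu_i^T\Big)\le\frac nN\sum_i\|Pu_i\|_2^2\le n\,w_N(F)\le(1+\varepsilon)n\,w(F).$$
Optimizing over $F$ and $L$ gives $\Lambda_N\le(1+\varepsilon)n/D$. $\square$

## Appendix: Proof of Proposition 1.5

Let $\tilde\sigma$ be the first time at which $S_t$ is dependent, so that $\mathbb E\tilde\sigma=\mathbb E\sigma$. The expected number of circuits in $S_t$ is
$$Z(t)=\sum_k\gamma_k\frac{t^k}{k!}.$$
By convexity, $\mathbb P\{\tilde\sigma\le t\}\le Z(t)\le t/t_*$ for $t\le t_*$. Integrating gives $\mathbb E\sigma\ge t_*/2$.

For the upper bound, suppose that $S_t$ is independent with probability at least $1/2$. Construct $S_{t/2}$ by retaining each point of $S_t$ with probability $1/2$. Fix a circuit $x_1,\dots,x_k$.

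If $S_t$ is independent, the augmentation property extends $\{x_1,\dots,x_{k-1}\}$ to an independent family containing all but at most $k-1$ points of $S_t$. With probability at least $2^{-(k-1)}$, none of the omitted points is retained. In that case, $S_{t/2}\cup\{x_1,\dots,x_k\}$ contains exactly one circuit. Altogether, this happens with probability at least $2^{-k}$.

The Mecke formula [16] computes an expected sum over $k$-element subfamilies of a Poisson process by adjoining $k$ independent points. It gives
$$1\ge\mathbb P\{S_{t/2}\text{ has exactly one circuit}\}\ge\sum_k\gamma_k\frac{(t/2)^k}{k!}\,2^{-k}=Z(t/4).$$
Hence $t\le4t_*$.

For every $t>4t_*$, we therefore have $\mathbb P\{\tilde\sigma>t\}<1/2$. Considering disjoint time intervals of length $t$ shows that $\mathbb E\tilde\sigma\le2t$. Letting $t$ decrease to $4t_*$ completes the proof. $\square$
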